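\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{de}{Definition}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{exa}{Example}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\bc}{{\bf c}}

\title[Log-canonical thresholds below $3/d$]{The log-canonical thresholds below $3/d$ of plane curves of degree $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all log-canonical thresholds smaller than $3/d$ of reduced plane curves of degree $d\geq 6$, in any characteristic. Their number is asymptotic to $0.232\ldots\cdot d^3$, and we compute their limit distribution. We also find the least threshold of a semistable reduced curve of odd degree.
\end{abstract}

\maketitle

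\section*{Introduction}

Let $C$ be a curve on a nonsingular surface over an algebraically closed field $K$ and let $P$ be a point of $C$. The \emph{log-canonical threshold} $\lct_P(C)$ is the largest number $\iota$ such that $\iota C$ is log canonical at $P$. It is a rational number in $(0,1]$ which can be read from a log resolution, and small values correspond to bad singularities. The local theory of this invariant is well understood: it can be computed from the equisingularity type \cite{Ku,Ja,GHM} or from the Newton polygon in suitable coordinates \cite{AN,Pa}.

Much less is known about the set
\[
\Lambda_d=\{\lct_P(C)\mid C\subset\mathbb{P}^2 \mbox{ reduced of degree } d,\ P\in C\}.
\]
Its determination is an instance of the classical problem of deciding which singularities occur on plane curves of a given degree \cite{GS}. The part of $\Lambda_d$ below $3/d$ is of special interest. It corresponds to the curves for which the Calabi--Yau pair $(\mathbb{P}^2,\frac3d C)$ is not log canonical. These curves must be replaced in Hacking's moduli space, and they include every reduced curve which is unstable in the sense of geometric invariant theory \cite{Ha,KL}.

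Over the complex numbers, the least element of $\Lambda_d$ is $2/d$. Cheltsov \cite{Ch} found the five smallest elements and Viswanathan \cite{Vi} the sixth. Paemurru and Viswanathan \cite{PV} computed the thresholds at points of multiplicity $d-1$, deduced the elements smaller than $2/(d-1)$, and listed $\Lambda_d$ for $d\leq5$. As far as we know, this is where the problem stood. After multiplication by $d$, the range where the list was known shrinks to the point $2$ as $d$ grows.

In this paper we cover the whole interval $[2,3)$. Theorem \ref{main} describes $\Lambda_d\cap(0,3/d)$ by explicit arithmetic conditions, for all $d\geq6$ and independently of $K$. We do not treat thresholds beyond this range. Below $5/(2d)$ the answer is particularly simple (Corollary \ref{low}). Theorem \ref{density} gives the limit distribution of the thresholds, whose density jumps at points $\frac52,\frac{29}{10},\frac{194}{65},\ldots$ given by Fibonacci numbers. Finally, Cheltsov proved that a semistable reduced complex curve has threshold at least $5/(2d)$, and that equality can occur only for even $d$ \cite{Ch}. Corollary \ref{git} gives the optimal bound for odd $d$.

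The paper is organized as follows. Section \ref{prel} recalls monomial valuations and a sequence of cuspidal curves found by Kashiwara \cite{Ka} and Orevkov \cite{Or}. These curves are known to govern the asymptotic invariants of the monomial valuations at the node of a cubic \cite{DHKRS,CFKLRS,LXZ}. Section \ref{results} contains the statements and some examples, and Section \ref{proofs} the proofs. There are three steps. We first find the exact maximum of each of these valuations on reduced curves of degree $d$, in the relevant range (Proposition \ref{span}). Next we show that every threshold allowed by the local theory and by this maximum occurs (Lemmas \ref{balance} and \ref{edge}). Lastly, we prove that valuations in other positions give no further values (Lemmas \ref{position} to \ref{special}).

\section{Preliminaries}\label{prel}

Let $S_d$ be the space of forms of degree $d$ in $K[x,y,z]$ and $O=(0:0:1)$. We identify a form $f$ with $f(x,y,1)\in K[[x,y]]$, and we write $\lct(f)$ and $I(\cdot,\cdot)$ for the threshold and the intersection multiplicity at $O$.

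Let $B$ be a nonsingular formal germ at $O$ and $(\xi,\eta)$ formal coordinates with $B=\{\eta=0\}$. For $f=\sum c_{ij}\xi^i\eta^j$ and real $t\geq1$, set
\[
v_{B,t}(f)=\min\{i+tj\mid c_{ij}\neq0\}.
\]
The \emph{initial form} $\ini_{B,t}(f)$ is the sum of the terms attaining this minimum. We will use the following standard facts.
\begin{itemize}
\item[(P1)] The valuation $v_{B,t}$ depends only on $B$ and $t$, and $v_{B,t}=v_{B',t}$ when $t\leq I(B,B')$. Moreover $v_{B,t}(f)\geq\min\{t,I(f,B)\}$, with equality if $f$ defines a nonsingular germ.
\item[(P2)] The function $t\mapsto v_{B,t}(f)$ is concave. Its right derivative is the multiplicity of $\eta$ as a factor of $\ini_{B,t}(f)$.
\item[(P3)] $t\,I(f,g)\geq v_{B,t}(f)\,v_{B,t}(g)$.
\item[(P4)] If $h=1/\lct(f)$, then $(h,h)$ lies on or above the Newton polygon of $f$ in any coordinates. In particular, $v_{B,t}(f)\leq h(1+t)$.
\end{itemize}
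We also need the following result, valid in every characteristic.
\begin{itemize}
\item[(P5)] If $f$ is reduced and $h=1/\lct(f)>1$, then $v_{B,t}(f)=h(1+t)$ for some $B$ and some rational $t\geq1$.
\end{itemize}
Indeed, by \cite[Proposition 1]{GHM} (by \cite{Ja} if there is only one branch), the threshold is computed by a divisor obtained from a chain of free points followed by a possibly empty chain of satellite points. Such a divisor defines a multiple of some $v_{B,t}$.

Define integers $g_k$, $k\in\mathbb{Z}$, by $g_0=g_1=1$ and $g_{k-1}+g_{k+1}=3g_k$. Thus $g_{1-k}=g_k$, and $g_1,g_2,\ldots$ are the Fibonacci numbers $1,2,5,13,34,\ldots$. Any three consecutive terms are pairwise coprime, and
\begin{equation}\label{fib}
g_{k-1}g_{k+1}=g_k^2+1,\qquad g_k^2+g_{k+1}^2+1=3g_kg_{k+1}.
\end{equation}
The numbers $t_k=g_{k+1}/g_{k-1}$ increase to $t_\infty=(7+3\sqrt5)/2$, the larger root of $(1+t)^2=9t$. One has $t_0=\frac12$, $t_1=2$, $t_2=5$ and $t_3=\frac{13}2$.

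Consider the irreducible nodal cubic $D=xyz-x^3-y^3$. Write $D=\xi\eta$ in $K[[x,y]]$, with $\xi=x+\cdots$ and $\eta=y+\cdots$. We call $(\xi,\eta)$ the \emph{nodal coordinates}. The branch $B_0=\{\eta=0\}$ is given by $y=x^2+x^5+O(x^8)$. Set
\begin{equation}\label{rec}
\Gamma_0=x,\qquad \Gamma_1=y,\qquad \Gamma_{k-1}\Gamma_{k+1}=\Gamma_k^3+D^{g_k}\quad(k\geq0).
\end{equation}
This recursion comes from \cite{Ka}; see also \cite[Section 5]{FLMN}. As recalled in Lemma \ref{gamma}, $\Gamma_k$ is an irreducible form of degree $g_k$.

\begin{exa}{\rm
We have $\Gamma_{-1}=xz-y^2$ and $\Gamma_2=yz-x^2$. The form $\Gamma_3=z\Gamma_2^2-2xy^2\Gamma_2+y^5$ defines the quintic with a singularity $A_{12}$.}
\end{exa}

\section{Results}\label{results}

\begin{de}{\rm
A \emph{weight} is a pair $(a,b)$ of coprime positive integers with $1\leq b/a<t_\infty$. Its \emph{level} is the integer $k\geq0$ such that $t_k\leq b/a<t_{k+1}$. We attach to it the vectors
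\[
\delta=(g_{k-1},\,g_k,\,g_{k+1},\,g_{k+2},\,3),\qquad
\omega=(ag_k,\,ag_{k+1},\,bg_k,\,bg_{k+1},\,a+b)
\]
and, with the convention $\max\emptyset=-\infty$, the numbers
\[
N_d(a,b)=\min_{1\leq l\leq5}\ \max\left\{\omega\cdot\bc\mid \bc\in\mathbb{Z}_{\geq0}^5,\ \delta\cdot\bc=d,\ c_l\leq1\right\}.
\]}
\end{de}

For a weight $(a,b)$ of level $k$, put $v=a\,v_{B_0,b/a}$ and
\[
W_d(a,b,N)=\{f\in S_d\mid v(f)\geq N\}.
\]
A \emph{standard product} is a form $\Gamma_{k-1}^{c_1}\Gamma_k^{c_2}\Gamma_{k+1}^{c_3}\Gamma_{k+2}^{c_4}D^{c_5}$. We will see that its degree is $\delta\cdot\bc$ and its value is $\omega\cdot\bc$. Our first result explains the meaning of $N_d(a,b)$.

\begin{pro}\label{span}
Let $(a,b)$ be a weight and $N>d(a+b)/3$. Then $W=W_d(a,b,N)$ is spanned by the standard products it contains, and the following conditions are equivalent:
\begin{itemize}
\item[(i)] $W$ contains a reduced form.
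\item[(ii)] $W\neq0$ and the greatest common divisor of its elements is reduced.
\item[(iii)] $N\leq N_d(a,b)$.
\end{itemize}
\end{pro}

The next condition is local. It describes the thresholds of the germs $\xi^i\eta^j(\eta^a+\xi^b)$ that appear in \cite{Ku}.

\begin{de}{\rm
An integer $N$ is \emph{admissible} for $(a,b)$ if
\begin{equation}\label{adm}
N=ab+ai+bj\quad\mbox{for some integers } i,j\geq0 \mbox{ with } -a\leq j-i\leq b.
\end{equation}}
\end{de}

With $h=N/(a+b)$, this says that $(h,h)$ lies on the segment joining $(i,j+a)$ and $(i+b,j)$. Our main result is the following one.

\begin{teo}\label{main}
Let $d\geq6$. The log-canonical thresholds smaller than $3/d$ of reduced plane curves of degree $d$ are exactly the numbers $(a+b)/N$, where $(a,b)$ is a weight, $N$ is admissible for $(a,b)$ and
\begin{equation}\label{range}
\frac{d(a+b)}3<N\leq N_d(a,b).
\end{equation}
For each such triple, a general element of $W_d(a,b,N)$ is reduced and has threshold $(a+b)/N$ at $O$.
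\end{teo}

\begin{rem}{\rm
Since $N\geq ab$, Lemma \ref{bounds} below shows that only weights with $b\leq3d$ need to be considered.}
\end{rem}

\begin{cor}\label{low}
For $d\geq6$, the elements of $\Lambda_d$ smaller than $5/(2d)$ are the numbers $(a+b)/N$ such that $a\leq b<2a$, $\gcd(a,b)=1$, $N$ satisfies \eqref{adm} and
\[
2d(a+b)/5<N\leq(d-1)a+b.
\]
\end{cor}

\begin{exa}{\rm
The weight $(1,1)$ with $N=d$ gives $2/d$. The other five values in \cite{Ch,Vi},
\[
\frac{2d-3}{(d-1)^2},\quad\frac{2d-1}{d(d-1)},\quad\frac{2d-5}{d^2-3d+1},\quad\frac{2d-3}{d(d-2)},\quad\frac{2d-7}{d^2-4d+1},
\]
have $b=a+1$ and, respectively, $(i,j)=(0,1),(0,0),(1,1),(1,0),(2,1)$.

For $d=6$ only the levels $0$ and $1$ contribute. The thresholds of reduced sextics below $1/2$ are
\[
\tfrac13,\ \tfrac9{25},\ \tfrac{11}{30},\ \tfrac7{19},\ \tfrac38,\ \tfrac5{13},\ \tfrac7{18},\ \tfrac25,\ \tfrac5{12},\ \tfrac{14}{33},\ \tfrac37,\ \tfrac{13}{30},\ \tfrac7{16},\ \tfrac49,\ \tfrac9{20},\ \tfrac5{11},\ \tfrac{11}{24},\ \tfrac7{15},\ \tfrac{10}{21}.
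\]

The weight $(4,27)$ has level $3$, with $\delta=(2,5,13,34,3)$ and $\omega=(20,52,135,351,31)$. In degree $13$ the largest value of a standard product is $135$, attained by the coprime forms $\Gamma_4$ and $\Gamma_3^2D$. Thus $N_{13}(4,27)=135=4\cdot27+27$, and $31/135\in\Lambda_{13}$.}
\end{exa}

The even case of the following result is due to Cheltsov \cite{Ch} over $\mathbb{C}$.

\begin{cor}\label{git}
The least log-canonical threshold of a reduced plane curve of degree $d\geq6$ which is semistable for the action of ${\rm SL}_3$ is
\[
\frac5{2d}\ \mbox{ if $d$ is even},\qquad \frac{5d-13}{2d^2-6d+2}\ \mbox{ if $d$ is odd}.
\]
\end{cor}

To state our last result, put $r_k=g_{k+1}/g_k$ and
\[
\lambda_k=r_k+\frac1{r_k}=3-\frac1{g_kg_{k+1}}\qquad(k\geq0).
\]
Define $\psi$ on $[2,3)$ by $\psi(\lambda)=r_k^4/(r_k\lambda-1)^2$ for $\lambda_k\leq\lambda<\lambda_{k+1}$.

\begin{teo}\label{density}
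For every interval $J\subseteq[2,3)$,
\[
\lim_{d\to\infty}\frac{\#\{\iota\in\Lambda_d\mid d\iota\in J\}}{d^3}=\frac3{\pi^2}\int_J\psi(\lambda)\,d\lambda.
\]
The limit is the same if one only counts thresholds of irreducible curves. For $J=[2,3)$ it equals $0.232\ldots$
\end{teo}

\section{Proofs}\label{proofs}

Whenever a level $k$ is fixed, we write $m=g_k$ and $n=g_{k+1}$.

\subsection{Proposition \ref{span}: auxiliary results and proof}

The first two lemmas are known over $\mathbb{C}$; see \cite[Lemma 6.5]{LXZ} and \cite{CFKLRS}. We include proofs which work in any characteristic.

\begin{lem}\label{gamma}
For $k\geq-1$, $\Gamma_k$ is an irreducible form of degree $g_k$. Its Newton polygon in the nodal coordinates is the segment joining $(g_{k+1},0)$ and $(0,g_{k-1})$.
\end{lem}

\begin{proof}
Let $k\geq1$ and assume that $\Gamma_{-1},\ldots,\Gamma_{k+1}$ are forms not divisible by $D$. By \eqref{rec}, a common factor of $\Gamma_{k-1}$ and $\Gamma_k$ divides a power of $D$, so they are coprime. Modulo $\Gamma_k$ we have $\Gamma_{k-1}\Gamma_{k+1}\equiv D^{g_k}$ and $\Gamma_{k-1}^3\equiv-D^{g_{k-1}}$. Hence
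\[
\Gamma_{k-1}^3(\Gamma_{k+1}^3+D^{g_{k+1}})\equiv D^{3g_k}-D^{g_{k-1}+g_{k+1}}=0.
\]
Thus $\Gamma_{k+2}$ is a form of degree $g_{k+2}$, and by \eqref{rec} it is not divisible by $D$.

The polygons of $\Gamma_0$ and $\Gamma_1$ are as stated. Assume the same for $\Gamma_{k-1}$ and $\Gamma_k$. By \eqref{fib}, the point $(g_k,g_k)$ lies strictly below the polygon of $\Gamma_k^3$. So the polygon of $\Gamma_k^3+(\xi\eta)^{g_k}$ meets both axes and has two edges, with vectors $(g_k,-g_{k-2})$ and $(g_{k+2},-g_k)$. The first is that of $\Gamma_{k-1}$, hence the second is that of $\Gamma_{k+1}$. The case $k=-1$ follows from $k=2$ by exchanging $x$ and $y$.

The segment is primitive, so $\Gamma_k$ is irreducible in $K[[x,y]]$. Moreover $I(\Gamma_k,D)=g_{k-1}+g_{k+1}=3g_k$, so $\Gamma_k$ meets $D$ only at $O$. Every component of $\Gamma_k$ therefore passes through $O$, and $\Gamma_k$ is irreducible.
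\end{proof}

Fix a weight $(a,b)$ of level $k$. For $f\neq0$, let $\ini(f)=\ini_{B_0,b/a}(f)$, written in the nodal coordinates, and let $\nu(f)=(i,j)$ be the exponent of its term with least $j$. Then $\nu$ is the valuation given by a monomial order, and $v(f)=ai+bj$. By Lemma \ref{gamma}, the values of $\nu$ on $\Gamma_{k-1},\Gamma_k,\Gamma_{k+1},\Gamma_{k+2},D$ are
\[
(m,0),\quad(n,0),\quad(0,m),\quad(0,n),\quad(1,1).
\]
So their values under $v$ are the entries of $\omega$. Let $T$ be the triangle with vertices $(0,0)$, $(n/m,0)$ and $(0,m/n)$.

\begin{lem}\label{triangle}
If $0\neq f\in S_d$, then $\nu(f)\in dT$.
\end{lem}

\begin{proof}
Consider the semigroup generated by the vectors $(\nu(q),\deg q)$, where $q\in\{z,x,D,\Gamma_k,\Gamma_{k+1},f\}$. The first three vectors generate the group $\mathbb{Z}^3$. By \cite[Proposition 2.1]{LM}, the number of elements of degree $e$ in the semigroup is asymptotic to $Ae^2$, where $A$ is the area of the convex hull of the points $\nu(q)/\deg q$. This number is at most $\dim S_e$, so $A\leq1/2$. The hull contains $T$, which has area $1/2$. Hence it equals $T$.
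\end{proof}

Given $d$ and $(i,j)\in\mathbb{Z}_{\geq0}^2$, set
\begin{equation}\label{coord}
\gamma=dmn-m^2i-n^2j,\qquad\alpha=\frac{i-\gamma}n,\qquad\beta=\frac{j-\gamma}m.
\end{equation}
These are integers because $n\mid m^2+1$ and $m\mid n^2+1$. The point $(i,j)$ is in $dT$ if and only if $\gamma\geq0$. From \eqref{fib} we get
\begin{equation}\label{ident}
d=\alpha m+\beta n+3\gamma,\qquad 3(ai+bj)-d(a+b)=\alpha u+\beta w,
\end{equation}
where $u=ag_{k+2}-bm>0$ and $w=bg_{k-1}-an\geq0$. Notice that $w=0$ exactly when $b/a=t_k$. For the exponent $\nu$ of a standard product of degree $d$ one has
\begin{equation}\label{prodcoord}
(\alpha,\beta,\gamma)=(c_2-c_4,\ c_3-c_1,\ mc_1+nc_4+c_5).
\end{equation}

\begin{lem}\label{products}
Every lattice point $(i,j)\in dT$ with $ai+bj>d(a+b)/3$ is the value under $\nu$ of a standard product of degree $d$.
\end{lem}

\begin{proof}
By \eqref{ident}, $\alpha$ and $\beta$ are not both negative. Take $\Gamma_k^\alpha\Gamma_{k+1}^\beta D^\gamma$ if $\alpha,\beta\geq0$, take $\Gamma_{k-1}^{-\beta}\Gamma_k^\alpha D^j$ if $\beta<0$, and take $\Gamma_{k+1}^\beta\Gamma_{k+2}^{-\alpha}D^i$ if $\alpha<0$.
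\end{proof}

We can now give the {\bf proof of Proposition \ref{span}}. By Lemmas \ref{triangle} and \ref{products}, the set $\nu(W\setminus\{0\})$ consists of the lattice points of the convex set $dT\cap\{ai+bj\geq N\}$, and each of them is attained by a standard product. Successive subtraction of leading terms shows that these products span $W$.

The five forms involved are irreducible and pairwise non-proportional. So (ii) holds if and only if, for each $l$, some standard product in $W$ has $c_l\leq1$. This is (iii). Clearly (i) implies (ii).

Assume (ii). We may suppose that $\dim W\geq2$. By convexity, there are $f,g\in W$ such that $\nu(f)-\nu(g)$ is a primitive vector. Then $f/g$ is not constant and, in characteristic $p>0$, it is not a $p$th power. Hence the open set $U\subset\mathbb{P}^2$ where neither $g$ nor the differential of $f/g$ vanishes is non-empty. Being singular at a given point of $U$ imposes at least two independent conditions on $W$. Therefore a general element of $W$ has finitely many singular points in $U$, and its multiple components are among the finitely many curves in $\mathbb{P}^2\setminus U$. By (ii), each of these curves is a multiple component only for a proper subspace of $W$. This proves (i). \qed

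\subsection{Theorem \ref{main}: auxiliary results and proof}

Over $\mathbb{C}$, the next criterion goes back to Varchenko; see \cite{Pa}. The last step of our proof shows that two different directions cannot both improve a candidate for the threshold, as is done in \cite{GHM} with a weight function on the dual graph.

\begin{lem}\label{balance}
Let $f$ be reduced and suppose that $h=v_{B,t}(f)/(1+t)>1$. If every irreducible factor of $\ini_{B,t}(f)$ has multiplicity at most $h$, then $\lct(f)=1/h$.
\end{lem}

\begin{proof}
For a nonsingular germ $B'$ put $F_{B'}(s)=v_{B',s}(f)-h(1+s)$. By (P4) and (P5), it suffices to show that $F_{B'}\leq0$ on $[1,\infty)$ for all $B'$. The hypothesis on the factors $\xi$ and $\eta$ says that $(h,h)$ lies on the face of the Newton polygon defined by $t$. Thus $F_B\leq0$, and $F_B(t)=0$.

Let $B'\neq B$ and $\rho=I(B,B')$. The concave function $F_{B'}$ agrees with $F_B$ on $[1,\rho]$, so we only need its right derivative at $\rho$ to be non-positive. This derivative is $\mu'-h$, where $\mu'$ is the multiplicity in $\ini_{B,\rho}(f)$ of the initial form of an equation of $B'$. That initial form is irreducible, has value $\rho$ and is not proportional to $\eta$.

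If $\rho>t$, we conclude by concavity, because $F_{B'}(t)=0\geq F_{B'}(\rho)$. If $\rho=t$, the hypothesis gives $\mu'\leq h$. If $\rho<t$, the right derivative of $F_B$ at $\rho$ is non-negative, so $\eta$ has multiplicity $\mu\geq h$ in $\ini_{B,\rho}(f)$. Then
\[
\rho(\mu+\mu')\leq v_{B,\rho}(f)\leq h(1+\rho)\leq2h\rho,
\]
and again $\mu'\leq h$.
\end{proof}

The following lemma is the main step for existence. It shows that, once the linear system has a reduced member, the required initial form is always available.

\begin{lem}\label{edge}
Let $(a,b)$ be a weight and let $N,i,j$ satisfy \eqref{adm} and \eqref{range}. Then some $f\in W_d(a,b,N)$ has $\ini(f)=\xi^i\eta^j(c\eta^a+c'\xi^b)$ with $cc'\neq0$.
\end{lem}

\begin{proof}
\emph{Case 1: $b/a>t_k$.} Here $w>0$ and the initial forms of the standard products are monomials. By Lemma \ref{products}, it is enough to prove that $(i,j+a)$ and $(i+b,j)$ belong to $dT$. Suppose that one of them does not, and let $(\alpha,\beta,\gamma)$ be its coordinates \eqref{coord}. Then $\gamma<0$, and therefore $\alpha,\beta\geq1$.

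Take a standard product in $W_d(a,b,N)$, with coordinates $(\alpha',\beta',\gamma')$, and put $\Delta=3(\omega\cdot\bc-N)\geq0$. We have $\gamma'>\gamma$ and, by \eqref{ident},
\begin{align*}
m\Delta&=(\beta'-\beta)(mw-nu)-3u(\gamma'-\gamma),\\
n\Delta&=(\alpha'-\alpha)(nu-mw)-3w(\gamma'-\gamma).
\end{align*}
If $mw\geq nu$, use $N\leq N_d(a,b)$ to choose the product with $c_3\leq1$. Then $\beta'\leq1\leq\beta$ by \eqref{prodcoord}, and the first equality gives $\Delta<0$. If $mw<nu$, choose it with $c_2\leq1$. Then $\alpha'\leq\alpha$, and the second equality gives $\Delta<0$. Both are contradictions.

\smallskip
\emph{Case 2: $b/a=t_k$.} Now $(a,b)=(g_{k-1},n)$, $a+b=3m$, $ab=m^2+1$, $u=3$ and $w=0$. By \eqref{ident} and \eqref{prodcoord}, a standard product of degree $d$ has value $md+c_2-c_4$. Hence $N_d(a,b)\leq md+1$, and \eqref{range} forces $N=md+1$. So $ai+bj=m(d-m)$, that is,
\[
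n(j-i)=m(d-m-3i).
\]
Therefore $j-i=qm$ and $d=m+qn+3i$ for some integer $q$. Take $f=\Gamma_k\Gamma_{k+1}^qD^i$ if $q\geq0$, and $f=\Gamma_k\Gamma_{k-1}^{-q}D^j$ otherwise. In both cases $f$ has degree $d$ and $\ini(f)$ is proportional to $\xi^i\eta^j\ini(\Gamma_k)$. This has the required shape by Lemma \ref{gamma}.
\end{proof}

We next study the position in the plane of an arbitrary valuation $v_{B,t}$.

\begin{lem}\label{position}
Let $B$ be a nonsingular germ at $O$ and $t\geq1$. After a projective transformation fixing $O$, one of the following holds:
\begin{itemize}
\item[$(A)$] $t<t_\infty$ and $v_{B,t}=v_{B_0,t}$.
\item[$(B_e)$] $t>3e-1$ and $I(\Gamma_e,B)\geq3e$, where $e\in\{1,2\}$.
\item[$(C)$] $t\geq t_\infty$ and $I(B,B_0)\geq7$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $B$ is $y=p_2x^2+\cdots$, so $I(B,B_0)\geq2$. If $p_2=0$, we have $(A)$ for $t\leq2$ and $(B_1)$ for $t>2$.

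Otherwise, solving for the coefficients successively, we find a nonsingular conic $y=p_2x^2+p'xy+p''y^2$ with contact at least $5$ with $B$. After moving this conic to $\Gamma_2$, the germ becomes $y=x^2+p_5x^5+p_6x^6+\cdots$. If $p_5=0$, we have $(A)$ for $t\leq5$ and $(B_2)$ for $t>5$.

Let $p_5\neq0$. The transformation
\[
(x:y:z)\mapsto(x+\mu y:y:z+2\mu x+\mu^2y)
\]
preserves $\Gamma_2$ and changes $(p_5,p_6)$ into $(p_5,p_6+\mu p_5)$. Combining it with a scaling $(x,y)\mapsto(cx,c^2y)$, we obtain $(p_5,p_6)=(1,0)$. Then $I(B,B_0)\geq7>t_\infty$, and either $(A)$ or $(C)$ holds.
\end{proof}

Case $(C)$ is handled by intersecting with a cubic, a device used for cuspidal curves in \cite{Or,FLMN}.

\begin{lem}\label{large}
In case $(C)$, every non-zero form $f$ satisfies $v_{B,t}(f)\leq(1+t)\deg(f)/3$.
\end{lem}

\begin{proof}
We claim that there is an irreducible cubic $G$ with
\[
9t/(1+t)\leq v_{B,t}(G)\leq1+t.
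\]
If $t\leq8$, take $G=D$, whose value lies between $\min\{1+t,8\}$ and $1+t$. If $t>8$, take a cubic with $I(G,B)\geq9$, which exists because $\dim S_3=10$. Its value is at least $\min\{t,9\}\geq9t/(1+t)$. Lines meet $B$ with multiplicity at most $2$, and irreducible conics with multiplicity at most $5$, so $G$ is irreducible. The cusp of an irreducible cubic meets any nonsingular germ with multiplicity at most $3$. Hence $G$ is nonsingular or nodal at $O$, and $v_{B,t}(G)\leq1+t$ by (P1). This proves the claim.

It suffices to prove the lemma for irreducible $f$. It holds for $G$. For any other $f$, (P3) and B\'ezout's theorem give
\[
v_{B,t}(f)\leq 3t\deg(f)/v_{B,t}(G)\leq(1+t)\deg(f)/3.\qedhere
\]
\end{proof}

\begin{lem}\label{special}
Assume $(B_e)$, with $t=b/a$ in lowest terms. Let $f$ be a reduced form of degree $d\geq6$ such that $N=a\,v_{B,t}(f)>d(a+b)/3$. Then $t<3e$ and
\[
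N\leq e(d-e)a+b\leq N_d(a,b).
\]
\end{lem}

\begin{proof}
Put $\theta=v_{B,t}(\Gamma_e)$, so that $\min\{t,3e\}\leq\theta\leq t$. By (P3), a form $f'$ prime to $\Gamma_e$ satisfies $v_{B,t}(f')\leq(et/\theta)\deg f'$. Since $et/\theta\leq\max\{e,t/3\}<(1+t)/3$, the form $\Gamma_e$ divides $f$. It does so exactly once, and hence
\[
N/a\leq\theta+e(d-e)t/\theta.
\]
Suppose that $t\geq3e$. The right-hand side is convex in $\theta\in[3e,t]$, so it is at most the larger of $t+e(d-e)$ and $3e+(d-e)t/3$. At $t=3e$, both functions equal $ed+2\leq d(1+3e)/3$, and their slopes are at most $d/3$. This gives $N/a\leq d(1+t)/3$, a contradiction. Thus $t<3e$, $\theta=t$ and $N\leq M:=e(d-e)a+b$.

In particular, $(a,b)$ is a weight of level $e$. We now use the valuation $v$ attached to $B_0$. If $e=1$, then $x,y,\Gamma_2$ have values $a,2a,b$, and $W_d(a,b,M)$ contains
\[
x^{d-3}y\,\Gamma_2\quad\mbox{and}\quad y^d.
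\]
If $e=2$, then $y,\Gamma_2,D$ have values $2a,5a,a+b$. Since $M<(2d+2)a\leq(5d-1)a/2$, the space $W_d(a,b,M)$ contains
\[
y^{d-5}\Gamma_2D\quad\mbox{and}\quad y^{d-2\lfloor d/2\rfloor}\Gamma_2^{\lfloor d/2\rfloor}.
\]
In each case the two forms have a reduced greatest common divisor. So $M\leq N_d(a,b)$ by Proposition \ref{span}.
\end{proof}

We now give the {\bf proof of Theorem \ref{main}}. Let $(a,b,N)$ be as in the statement and $h=N/(a+b)>2$. Condition \eqref{adm} gives $i,j\leq h$. So, in the initial form provided by Lemma \ref{edge}, every irreducible factor has multiplicity at most $h$. This is an open condition on weighted homogeneous polynomials of degree $N$: it excludes divisibility by the $(\lfloor h\rfloor+1)$th power of $\xi$, of $\eta$, or of some $c\eta^a+c'\xi^b$ with $(c:c')\in\mathbb{P}^1$. Hence a general $f\in W_d(a,b,N)$ has value $N$ and its initial form satisfies that condition. It is reduced by Proposition \ref{span}, and $\lct(f)=1/h$ by Lemma \ref{balance}.

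Conversely, let $f\in S_d$ be reduced with $h=1/\lct(f)>d/3$, and choose $B$ and $t$ as in (P5). By (P4), $(h,h)$ lies on the face of the Newton polygon defined by $t$. If this face is a vertex, there is a compact edge to its right, because $h>1$ and $\eta^2\nmid f$. Increasing $t$, we may therefore assume that the face is an edge. Write $t=b/a$ in lowest terms and $N=a\,v_{B,t}(f)=h(a+b)$. The point $(h,h)$ lies between two consecutive lattice points of the edge, so $N$ is admissible for $(a,b)$.

Apply Lemma \ref{position}. Case $(C)$ is excluded by Lemma \ref{large}. In case $(A)$, $(a,b)$ is a weight and $f\in W_d(a,b,N)$, so $N\leq N_d(a,b)$ by Proposition \ref{span}. In case $(B_e)$, the same conclusions on $(a,b,N)$ follow from Lemma \ref{special}. \qed

\subsection{Corollaries \ref{low} and \ref{git}: auxiliary result and proofs}

\begin{lem}\label{bounds}
Let $(a,b)$ be a weight of level $k$, $d\geq6$, $0<N\leq N_d(a,b)$ and $h=N/(a+b)$.
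\begin{itemize}
\item[(a)] $N/a\leq(nd+1)/m$, $\ N/b\leq(md+1)/n$ and $h\leq(mnd+n)/(m^2+n^2)$.
\item[(b)] If $k=0$, then $N_d(a,b)=(d-1)a+b$.
\item[(c)] If $k=1$, then $h\leq2d/5$. If moreover $b\geq4a$, then $N\leq(2d-4)a+b$.
\item[(d)] If $k\geq2$, then $h\leq(10d+5)/29<2d/5$.
\end{itemize}
\end{lem}

\begin{proof}
We have
\begin{align*}
m\omega-an\delta&=(-a,\ 0,\ a-mu,\ -nu,\ -u),\\
n\omega-bm\delta&=(-mw,\ b-nw,\ 0,\ -b,\ -w).
\end{align*}
Taking $c_3\leq1$, respectively $c_2\leq1$, gives the first two bounds in (a). They imply $1/h\geq m/(nd+1)+n/(md+1)\geq(m^2+n^2)/(mnd+n)$. This proves (a), and (d) follows from it.

Let $k=0$. Then $\omega_l\leq a\delta_l$ for $l\neq3$, so the maximum with $c_3\leq1$ is attained by $x^{d-1}y$. The other four maxima are at least $v(y^d)=db$. This gives (b).

Let $k=1$, so $\delta=(1,1,2,5,3)$ and $\omega=(a,2a,b,2b,a+b)$. If $b\geq4a$, we use $\omega_l\leq2a\delta_l$ for $l\neq3$ and get
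\[
N\leq(2d-4)a+b=\tfrac{2d}5(a+b)-\tfrac{2d-5}5(b-4a).
\]
If $b\leq4a$, we use $\omega_l\leq b\delta_l/2$ for $l\neq2$ and get
\[
N\leq\tfrac{d-1}2b+2a=\tfrac{2d}5(a+b)-\tfrac{d-5}{10}(4a-b).\qedhere
\]
\end{proof}

Corollary \ref{low} follows from Theorem \ref{main} and parts (b), (c) and (d).

For the {\bf proof of Corollary \ref{git}}, let $h^*$ be the inverse of the stated value. Notice that $h^*>(2d-1)/5>d/3$ and $h^*\geq(10d+5)/29$. Suppose that $f$ is reduced and semistable with $h=1/\lct(f)>h^*$, and take $B$, $t=b/a$ and $N$ as in the proof of Theorem \ref{main}. The Hilbert--Mumford criterion gives
\begin{equation}\label{hm}
v_{L,s}(f)\leq d(1+s)/3\quad\mbox{for every line $L$ through $O$ and every } s\geq1.
\end{equation}
By (P1), this excludes $t\leq2$ and also case $(B_1)$, where $t<3$. In case $(B_2)$ we would have $h\leq(2d-4+t)/(1+t)<(2d+1)/6<h^*$. So $(A)$ holds. By Lemma \ref{bounds}, the level is $1$ and $d$ is odd.

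The form $f$ is a combination of standard products in $W_d(a,b,N)$. By \eqref{hm}, one of them has value at most $d$ under $v_{B_0,2}$, which means that $c_2\leq c_4$. As $d$ is odd, $c_1+c_2+c_4+c_5\geq1$. Therefore
\[
h(1+t)\leq\frac{\omega\cdot\bc}a=\frac{td}2+c_2-c_4-\Big(\frac t2-1\Big)(c_1+c_2+c_4+c_5)\leq1+\frac{t(d-1)}2.
\]
The resulting bound for $h$ increases with $t$. For $t\geq4$, Lemma \ref{bounds}(c) gives $h\leq(2d-4+t)/(1+t)$, which decreases with $t$. Both bounds equal $h^*$ at $t=(4d-10)/(d-3)>4$. Thus $h\leq h^*$, a contradiction.

It remains to attain the bound. Nonsingular conics and the nodal cubic $x\Gamma_2$ are semistable. Products of semistable forms are semistable, since Hilbert--Mumford weights add. We use the coordinates $\xi=x$, $\eta=y-x^2$.

For even $d$, take $f=\prod_{l=1}^{d/2}(\Gamma_2+p_ly^2)$ with distinct $p_l\in K$, and apply Lemma \ref{balance} with $t=4$. For $d=2q+3$, take
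\[
f=\Gamma_2\,(x\Gamma_2^q+y^{2q+1}).
\]
It is semistable, because it degenerates to $x\Gamma_2^{q+1}$ under $(x,cy,c^{-1}z)$ as $c\to0$. For $t=(4q+1)/q$, its initial form is the reduced polynomial $\xi\eta(\eta^q+\xi^{4q+1})$. The second factor of $f$ meets $\Gamma_2$ only at $O$, so all components of $f$ pass through $O$ and $f$ is reduced. Lemma \ref{balance} gives $\lct(f)=1/h^*$. \qed

\subsection{Theorem \ref{density}: auxiliary result and proof}

We use the following consequence of the bounds for Kloosterman sums \cite[Theorem 13]{Sh}. Let $\gcd(N,s)=1$ and $X,Y<s$. Suppose that $b$ runs over $X$ consecutive integers and that, for each $b$, $\ell$ runs over $Y$ consecutive integers, which may depend on $b$. Then the number of pairs with $b\ell\equiv N\pmod s$ is
\begin{equation}\label{kloo}
\varphi(s)XY/s^2+O(s^{1/2+o(1)}),
\end{equation}
where $\varphi$ is Euler's function. For $\lambda_k\leq\lambda<\lambda_{k+1}$, put $\sigma(\lambda)=r_k^2\lambda/(r_k\lambda-1)$. Notice that $\sigma(\lambda)\leq\lambda<3$.

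\begin{lem}\label{farey}
Fix a compact interval $J\subset(\lambda_k,\lambda_{k+1})$ and $\varepsilon>0$. For $d$ large enough, every fraction $s/N$ in lowest terms with $\lambda=ds/N\in J$ satisfies:
\begin{itemize}
\item[(a)] If $s/N\in\Lambda_d$, then $s\leq(\sigma(\lambda)+\varepsilon)d$.
\item[(b)] If $\varepsilon d\leq s\leq(\sigma(\lambda)-\varepsilon)d$, then $s/N$ is the threshold of an irreducible reduced curve of degree $d$.
\end{itemize}
\end{lem}

\begin{proof}
Set $h=N/s=d/\lambda$ and $t^*=r_k\lambda-1$. Then
\[
\max\{1,t_k\}\leq r_k^2<t^*<t_{k+1}\quad\mbox{and}\quad h(1+t^*)^2/t^*=\sigma(\lambda)d.
\]

(a) Let $(a,b,N')$ be a triple of Theorem \ref{main} giving $s/N$. Let $l$ be its level and $t=b/a$. By Lemma \ref{bounds}(a), $h\leq d/\lambda_l+1$, so $l\leq k$ for large $d$. The same lemma gives $h(1+t)=N'/a\leq r_kd+1$, that is, $t\leq t^*+1/h$. Since $N'\geq ab$,
\begin{equation}\label{den}
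s\leq a+b\leq N'/b+N'/a=h(1+t)^2/t.
\end{equation}
The last expression increases with $t\geq1$, so $s\leq\sigma(\lambda)d+O(1)$.

(b) There is $\theta\in(0,1/9)$, depending only on $J$ and $\varepsilon$, such that every $t\in[t^*-2\theta,t^*-\theta]$ satisfies $t>r_k^2$ and $h(1+t)^2/t\geq(1+\theta)s$. Consider the integers $b$ for which, with $a=s-b$, the quotient $t=b/a$ lies in this interval. They are consecutive, and their number is at least a fixed positive multiple of $s$. For each of them, $h/a+h/b\geq1+\theta$, and both $h/a$ and $h/b$ exceed $1/9$. Hence
\[
L_b=[0,1]\cap[1-h/a,\ h/b]
\]
has length at least $\theta$. By \eqref{kloo}, for large $d$ we can choose such a $b$ and an integer $\ell$ with $\ell/s\in L_b$ and $b\ell\equiv N\pmod s$. Then $b$ is prime to $s$, so $(a,b)$ is a weight of level $k$. The integers
\[
i=(N-b\ell)/s=h-b\ell/s,\qquad j=i+\ell-a=h-a+a\ell/s
\]
satisfy \eqref{adm}. Moreover $N>ds/3$, because $\lambda<3$.

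We also have $N=ah(1+t)\leq a(r_k-\theta/3)d$. Write $d=qmn+e$ with $1\leq e\leq mn$. Since $t>r_k^2$, both $\Gamma_k^{nq}$ and $\Gamma_{k+1}^{mq}$ have value at least $qan^2=ar_k(d-e)$, which exceeds $N$ for large $d$. Thus $W_d(a,b,N)$ contains $\Gamma_k^{nq}S_e$ and $\Gamma_{k+1}^{mq}S_e$. This linear system therefore has no fixed component and maps $\mathbb{P}^2$ birationally onto its image. By Proposition \ref{span}, $N\leq N_d(a,b)$. A general member is irreducible by Bertini's theorem, and it is reduced with threshold $s/N$ by Theorem \ref{main}.
\end{proof}

We finish with the {\bf proof of Theorem \ref{density}}. A half-open interval of length one contains $(3/\pi^2+o(1))Q^2$ fractions with denominator at most $Q$. Let $J$ be as in Lemma \ref{farey}. We count the numbers $h=N/s=d/\lambda$ in each unit interval, add the results and let $\varepsilon$ tend to $0$. Both for reduced and for irreducible curves, the total is
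\[
\frac{3d^3}{\pi^2}\int_J\frac{\sigma(\lambda)^2}{\lambda^2}\,d\lambda+o(d^3),
\]
and $\sigma(\lambda)^2/\lambda^2=\psi(\lambda)$.

To pass to an arbitrary $J$, observe that \eqref{den} and Lemma \ref{bounds}(a) give $s\leq3d+2$ for every element $s/N$ of $\Lambda_d\cap(0,3/d)$ in lowest terms. So a subinterval of $[2,3)$ of length $\varepsilon$ accounts for $O(\varepsilon d^3+d^2)$ thresholds. After removing finitely many intervals of arbitrarily small total length, $J$ becomes a finite union of intervals of the kind already treated. This concludes the proof. \qed

\end{document}
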